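# When Do Greedy Neighborhoods Beat Nearest Neighbors? Exact Rates for Local Gaussian Process Models

Claude

*Autonomous unpublished manuscript*

## Abstract

Local Gaussian process (GP) emulators predict a simulator from $n$ of its $N$ training runs. These runs are either the nearest neighbors of the new input or are picked one at a time to reduce the predictive variance, as in laGP and its SVD-based version for dynamic simulators. The greedy choice is usually preferred, on numerical evidence.

We determine the accuracy of both rules for the Gaussian correlation with $q\ge2$ inputs, an i.i.d. or Latin hypercube design, a negligible nugget, $n$ fixed and $N\to\infty$. Started from one nearest neighbor, the greedy rule selects points along an arc, and its predictive standard deviation has exact order $N^{-a_n}$, where
$$a_n=\sum_{k=1}^n\frac1{k(q-1)+1}.$$
This exponent grows like $\log n$, whereas that of nearest neighbors grows like $n^{1/q}$. In high dimension the greedy rule wins by a power of $N$ until $n\approx e^{1.844q}$, and loses by a power of $N$ afterwards. We also bound the accuracy of all $\binom Nn$ neighborhoods. The greedy exponent is asymptotically the best possible when $n=o(q\log q)$, and the nearest neighbor exponent has the best possible order as $n\to\infty$. For any fixed number of initial neighbors, the exponent of the mean greedy variance grows at most logarithmically in $n$.

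*Keywords:* Active learning Cohn; Gaussian correlation; Latin hypercube design; Nearest neighbor; Sequential design.

## 1. Introduction

Gaussian process models are the standard surrogates for expensive computer simulators (Sacks et al., 1989). Fitting one to $N$ runs takes $O(N^3)$ operations, so for large experiments each prediction is often based on a neighborhood of $n\ll N$ runs. The main question is then which runs to use.

Nearest neighbors are the simplest answer, but not always the best (Vecchia, 1988; Stein et al., 2004). Emery (2009) and Gramacy and Apley (2015) instead add, at each step, the run that most reduces the predictive variance. This is the active learning Cohn (ALC) rule of the laGP method. Zhang, Lin and Ranjan (2018) carried it over to simulators with time series outputs, using the singular value decomposition (SVD) based model of Higdon et al. (2008). In their examples the greedy emulator, lasvdGP, was more accurate than its nearest neighbor counterpart, knnsvdGP. The same greedy rule is used in kernel approximation (Schaback, 2014, 2024) and in sparse Cholesky factorization (Huan et al., 2023).

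What is known about these neighborhoods is mostly empirical. Gramacy and Haaland (2016) found that they contain distant "satellite" points, arranged roughly along rays. In a search started from a single neighbor with almost no nugget, the first dozen or so points traced an arc leaving the prediction location. Sung et al. (2018) bounded the variance reduction available from a candidate, in order to shorten the search. For nearest neighbors, Allison et al. (2026) give convergence rates with noisy responses. For a fixed point configuration that is shrunk, kernel prediction is governed by polynomial interpolation (Schaback, 2005; Davydov and Schaback, 2016, 2019; Barthelmé et al., 2023). We use this connection throughout, and our nearest neighbor rate is close to those results. They do not cover greedy neighborhoods, whose shape changes with $N$. To our knowledge, the rate in $N$ of the greedy rule with the Gaussian correlation was not known, nor was its distance from the best neighborhood.

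We find the exact rate of the greedy rule started from one neighbor, prove that it builds an arc, and identify the neighborhood sizes for which it beats nearest neighbors. We then prove lower bounds that hold for every selection rule. The results allow the basis, the weights and the correlation parameters to be re-estimated at every step, provided the correlation parameters stay in a compact set.

Section 2 describes the model and the selection rules. Section 3 states the rates and the lower bounds. Section 4 evaluates them in the dimensions of published examples, and Section 5 discusses what remains open. All proofs are in the Supplementary Materials.

## 2. Local SVD-based GP Models

### 2.1 Model Formulation

The input space is $[0,1]^q$ with $q\ge2$, and the prediction location $x_0$ is an interior point. The training set $X=\{X_1,\dots,X_N\}$ is one of the following.

- An *i.i.d. design*, drawn from a bounded density that is bounded away from zero near $x_0$.
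- A *random Latin hypercube design* (LHD; McKay et al., 1979). In each coordinate, the points are assigned to the $N$ slabs of width $1/N$ by an independent random permutation, and are placed uniformly within their slabs.

We use the Gaussian correlation
$$K(x,x';\theta)=\exp\Big\{-\sum_{l=1}^q\theta_l(x_l-x'_l)^2\Big\},$$
with $\theta$ in a compact set $\Theta\subset(0,\infty)^q$. The nugget $\eta=\eta_N\in[0,1]$ is any deterministic sequence. Let $Z$ be a GP with mean zero, unit variance and this correlation. For $S=\{x_1,\dots,x_s\}$, the predictive variance at $x_0$ is
$$v_\theta(S)=1-k_S^T(K_S+\eta I)^{-1}k_S=\min_{w\in\mathbb R^s}\Big[\operatorname{Var}\Big\{Z(x_0)-\sum_jw_jZ(x_j)\Big\}+\eta|w|^2\Big],\tag{1}$$
where $K_S$ and $k_S$ hold the correlations within $S$ and between $S$ and $x_0$.

The SVD-based model represents a time series output as $\sum_ic_i(x)b_i$ plus white noise. The vectors $b_i$ are orthogonal, and the $c_i$ are independent GPs with variances $\sigma_i^2$ and parameters $\theta_i$. The expected squared $L_2$ error in predicting $\sum_ic_i(x_0)b_i$ from $S$ is $\sum_i\sigma_i^2|b_i|^2v_{\theta_i}(S)$. The following lemma reduces this to a single variance.

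**Lemma 1.** *There is a constant $\kappa_0=\kappa_0(n,q,\Theta)$ such that $v_\theta(S)\le\kappa_0v_{\theta'}(S)$ for all $\theta,\theta'\in\Theta$, all $\eta$, and all $S\subset[0,1]^q$ with at most $n$ points.*

We therefore fix one $\theta\in\Theta$ and write $v=v_\theta$. Every rate for $v$ is also a rate for the error of the SVD-based model.

### 2.2 Neighborhood Selection

Fix $\kappa\ge1$. We call $X^{(n_0)}\subset\dots\subset X^{(n)}$ a *greedy sequence* if $X^{(n_0)}$ consists of the $n_0$ nearest neighbors of $x_0$, and $X^{(k+1)}=X^{(k)}\cup\{x_{k+1}\}$ with $x_{k+1}\in X\setminus X^{(k)}$ and
$$v(X^{(k+1)})\le\kappa\min_{x\in X\setminus X^{(k)}}v(X^{(k)}\cup\{x\}).\tag{2}$$
The ALC rule is the case $\kappa=1$.

By Proposition 1 of Zhang et al. (2018), the $J$-criterion of lasvdGP has the form
$$J(x_0,x)=\text{const}+\sum_i\omega_i\,v_{\hat\theta_i}(X^{(k)}\cup\{x\}).$$
The positive weights $\omega_i$ and the estimates $\hat\theta_i$ depend on the responses but not on $x$. (At $k=1$, finite weights require proper priors.) If every $\hat\theta_i$ lies in $\Theta$, Lemma 1 shows that a minimizer of $J$ satisfies (2) with $\kappa=\kappa_0^2$.

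Throughout, $n$ and $q$ are fixed and $N\to\infty$. We write $U\asymp_Pu_N$ if, for each $\delta>0$, there is a $C$ such that $u_N/C\le U\le Cu_N$ with probability at least $1-\delta$ for all large $N$. The events in our results depend only on the design, and the bounds hold on them for all greedy sequences simultaneously. The choices in (2) may thus depend on the responses in any way.

## 3. Convergence Rates

### 3.1 Greedy Neighborhoods

Define
$$r_k=N^{-1/\{k(q-1)+1\}},\qquad a_n=\sum_{k=1}^n\frac1{k(q-1)+1},$$
so that $r_1r_2\cdots r_n=N^{-a_n}$.

**Theorem 1.** *Let $n_0=1$, and let $x_1$ be the nearest neighbor of $x_0$. Every greedy sequence satisfies*
$$v(X^{(n)})\asymp_PN^{-2a_n}+\eta .$$
*If $\eta\le N^{-2a_n}$, then also:*

1. *$|x_k-x_0|\asymp_Pr_k$ for $k=1,\dots,n$.*
2. *The points $x_0,\dots,x_n$ lie on the graph, over the line through $x_0$ and $x_1$, of a polynomial of degree at most $n$ whose coefficients are $O_P(1)$. The angle between $x_k-x_0$ and that line is $O_P(r_k)$.*

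The mechanism is as follows. Once $k$ points lie on a smooth arc through $x_0$, prediction is univariate interpolation along the arc. To reduce the standard deviation by a further factor $r$, the next point must lie within order $r$ of $x_0$ and within order $r^{k+1}$ of the arc. This tube has volume of order $r^{(k+1)(q-1)+1}$, so it first contains a training point at $r=r_{k+1}$. The new point bends the arc only slightly, and the situation repeats. Each step gains less than the one before, and the search never leaves the arc.

### 3.2 Nearest Neighbors

Let $m_n$ be the smallest integer $m$ with $\binom{m+q}q>n$.

**Theorem 2.** *(a) Fix $n'\ge n$. Simultaneously for all $n$-point subsets $S$ of the $n'$ nearest neighbors of $x_0$,*
$$v(S)\asymp_PN^{-2m_n/q}+\eta .$$
*(b) Suppose the design is i.i.d., $\ell\ge1$ is an integer, and $n\ge\binom{\ell-1+q}q+2\ell-2$. Then the set $S$ of the $n$ nearest neighbors satisfies $\mathrm E\,v(S)=O(N^{-2\ell/q}+\eta)$.*

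For fixed $q$ and large $n$,
$$a_n\sim\frac{\log n}{q-1},\qquad\frac{m_n}q\sim\frac{(q!\,n)^{1/q}}q .$$
The greedy rule therefore needs at least $\exp(cn^{1/q})$ points, with $c=c(q)>0$, to reach the exponent of $n$ nearest neighbors. For smaller neighborhoods the order is reversed.

**Corollary 1.** *Let $\mu\approx1.844$ be the positive solution of $(1+\mu)\log(1+\mu)-\mu\log\mu=\mu$, and let $0<\varepsilon<\mu$. For all sufficiently large $q$,*
$$a_n>m_n/q\ \text{ if }\ 2\le n\le e^{(\mu-\varepsilon)q},\qquad a_n<m_n/q\ \text{ if }\ n\ge e^{(\mu+\varepsilon)q}.$$

### 3.3 Optimal Neighborhoods

The next result limits every selection rule, including exhaustive search. Write $H_n=\sum_{k=1}^n1/k$ and $g_n=\lfloor\log_2n\rfloor+1$.

**Theorem 3.** *Let $\bar a$ be any one of the numbers*
$$\text{(i) }\ \frac{H_n}q+\frac{2n}{q^2},\qquad\text{(ii) }\ \frac{4g_n^3}q\ \text{ (if }g_n\le q),\qquad\text{(iii) }\ 4q\,(q!\,n)^{1/q}.$$
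*For each $\delta>0$ there is a $c>0$ such that, for large $N$, with probability at least $1-\delta$,*
$$\min_{S\subset X,\ |S|=n}v(S)\ge cN^{-2\bar a}.$$

Since $a_n\ge H_n/q$, bound (i) shows that no rule improves the greedy exponent by more than $2n/q^2$. The ratio of the best exponent to $a_n$ thus tends to one as $q\to\infty$ with $n=o(q\log q)$. In that range nearest neighbors have exponent at most $2/q$, which falls short by a factor of at least $H_n/2$.

By (ii), the greedy exponent is within a factor $O(\log^2n)$ of the best whenever $2\le n<2^q$. By (iii), the best exponent has order $n^{1/q}$ for fixed $q$. Nearest neighbors attain this order and the greedy rule does not.

### 3.4 Larger Initial Neighborhoods

In practice the search starts from several neighbors; Gramacy and Apley (2015) use six. This does not remove the logarithmic barrier from the mean squared error.

**Theorem 4.** *For $1\le n_0\le n$ there is a $c>0$ such that, for large $N$, every greedy rule satisfies*
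$$\mathrm E\,v(X^{(n)})\ge c\,N^{-2a_n-n_0(n_0-1)}.$$

Take an i.i.d. design, $\eta=0$ and any fixed $n_0$. By Theorems 2(b) and 4, for every sufficiently large $n$, the mean variance of the greedy rule exceeds that of nearest neighbors by a power of $N$.

## 4. Applications

Table 1 lists the exponents for $q=2$ and for the dimensions $q=3,5,11$ of the three examples of Zhang et al. (2018).

**Table 1.** Exponents of the predictive standard deviation: greedy with $n_0=1$ ($a_n$) / nearest neighbors ($m_n/q$). The larger one is in bold.

| | $n=10$ | $n=20$ | $n=50$ | $n=100$ | $n=200$ |
|---|---|---|---|---|---|
| $q=2$ | **2.02** / 2.00 | **2.65** / 2.50 | 3.52 / **4.50** | 4.20 / **6.50** | 4.88 / **9.50** |
| $q=3$ | **1.18** / 1.00 | **1.50** / 1.33 | **1.95** / 1.67 | 2.29 / **2.33** | 2.63 / **3.00** |
| $q=5$ | **0.65** / 0.40 | **0.82** / 0.40 | **1.04** / 0.60 | **1.21** / 0.80 | **1.38** / 1.00 |
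| $q=11$ | **0.28** / 0.09 | **0.34** / 0.18 | **0.43** / 0.18 | **0.50** / 0.27 | **0.57** / 0.27 |

Zhang et al. compared the two rules with $n\le40$ for $q=3$, $n\le50$ for $q=5$, and $n=80$ for $q=11$. At their neighborhood sizes the greedy exponent is the larger one. This agrees with their findings, although their runs used larger $n_0$, a fixed nugget and a limited search. For $q=2$ the ranking first reverses at $n=15$.

Two consequences concern implementation. Building both neighborhoods and keeping the one with the smaller variance attains the exponent $\max(a_n,m_n/q)$. Also, by Theorem 2(a), restricting the search to a fixed number of nearest candidates gives exactly the nearest neighbor exponent. Such a restriction avoids the logarithmic barrier, but it also forfeits any gain in the exponent.

## 5. Concluding Remarks

For the Gaussian correlation, neither rule dominates. The greedy rule is nearly optimal when the neighborhood is small relative to the dimension, and it is far from optimal when the neighborhood is large. Both facts come from the arc that it builds.

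Three limitations remain. First, the exact greedy rate is proved for $n_0=1$. For $n_0\ge2$, Theorem 4 bounds the mean by way of rare initial configurations. It does not describe a typical design, and it gives no comparison when $n_0$ is proportional to $n$.

Second, we do not track how the constants depend on $n$ and $q$. The exponents describe the error only while it exceeds the nugget. With a fixed positive nugget, both rules have variance of order $\eta$.

Third, the best exponent is not known exactly. We do not know whether it is always within an absolute constant factor of $\max(a_n,m_n/q)$.

---

# Supplementary Materials

We translate $x_0$ to the origin, so that all inputs lie in $[-1,1]^q$. Constants $c,C>0$ never depend on $N$ or $\eta$, and $\asymp$ means equality up to such constants. For a polynomial $F$, $\|F\|$ is the sum of the absolute values of its coefficients. This norm is submultiplicative. In bounded degree, an orthogonal change of coordinates alters it by at most a constant factor.

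## A. Preliminaries and Proof of Lemma 1

For $S=\{x_1,\dots,x_s\}$ with $s\le n$, and $w\in\mathbb R^s$, put
$$\lambda_w(F)=F(0)-\sum_jw_jF(x_j),\qquad|\lambda_w|_*=\max_{\beta\in\{0,\dots,n\}^q}|\lambda_w(x^\beta)|.$$
Part (a) of the next lemma implies Lemma 1.

**Lemma A.1.** *Uniformly in $\theta\in\Theta$ and $S$:*

*(a) $v_\theta(S)\asymp\inf_w\{|\lambda_w|_*^2+\eta|w|^2\}$.*

*(b) If $F\ne0$ has degree at most $M$ and vanishes on $S$, then $v(S)\ge c_MF(0)^2/\|F\|^2$.*

*(c) $v(S)\ge\eta/(n+1)$.*

*Proof.* The monic polynomial $Q_l(u)=u\prod_j(u-x_{jl})$ has degree at most $n+1$ and norm at most $2^n$. By induction on $a$, the remainder of $u^a$ modulo $Q_l$ has norm at most $2^{na}$. Replacing each factor of a monomial $x^\alpha$ by its remainder leaves the values on $S\cup\{0\}$ unchanged. Hence, for every multi-index $\alpha$,
$$|\lambda_w(x^\alpha)|\le2^{n|\alpha|}|\lambda_w|_*.\tag{A.1}$$

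Let $G(x)=\exp(-\sum_l\theta_lx_l^2)$. Then $K(x,x';\theta)=G(x)G(x')\sum_\alpha(2\theta)^\alpha x^\alpha x'^\alpha/\alpha!$. With $w'_j=G(x_j)w_j$, this gives
$$\operatorname{Var}\Big\{Z(0)-\sum_jw_jZ(x_j)\Big\}=\sum_\alpha\frac{(2\theta)^\alpha}{\alpha!}\lambda_{w'}(x^\alpha)^2 .$$
The sum is at least $c|\lambda_{w'}|_*^2$, and by (A.1) it is at most $C|\lambda_{w'}|_*^2$. Since $|w'|\asymp|w|$, part (a) follows from (1).

In (b), $|F(0)|=|\lambda_w(F)|\le2^{nM}\|F\|\,|\lambda_w|_*$ for every $w$. For (c), let $u=\sum_j|w_j|$. The expression minimized in (1) is at least $(1-u)_+^2+\eta u^2/n\ge\eta/(n+\eta)$. ∎

Both designs are exchangeable. Fix a ball $\mathcal B$ about the origin, inside the input space, on which the design density is bounded below.

**Lemma A.2.** *Fix $k\ge0$, let $N$ be large, and condition on $X_1,\dots,X_k$.*

*(a) $X_{k+1}$ has a density bounded by $C$.*

*(b) Let $T\subset\mathcal B$ have volume at least $B/N$. For an LHD, assume that the $kq$ slabs occupied by $X_1,\dots,X_k$ cover at most half of $T$. Then $T$ contains at least $cB$ of the other points, with probability at least $1-C/B-C/N$.*

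*Proof.* For an LHD, $X_{k+1}$ is uniform on the complement of the occupied slabs, which has volume $(1-k/N)^q$. This gives (a), which is immediate for an i.i.d. design. In both designs, the joint density of two further points is at most $1+C/N$ times the product of their marginal densities. The count in (b) therefore has mean $\nu\ge2cB$ and variance at most $\nu+C\nu^2/N$. Apply Chebyshev's inequality. ∎

We use column pivoting (Businger and Golub, 1965). Order vectors $u_1,\dots,u_s$ so that each $u_j$ is, among those remaining, farthest from $\operatorname{span}(u_1,\dots,u_{j-1})$. Call this distance $d_j$.

**Lemma A.3.** *Each $u_j$ with $j\ge i$ is within $d_i$ of $\operatorname{span}(u_1,\dots,u_{i-1})$. If $d_i>0$, the matrix $[u_1,\dots,u_i]$ has smallest singular value at least $c_id_i$, where $c_i>0$ depends only on $i$.*

*Proof.* The first claim is the definition of the order, and it implies $d_1\ge d_2\ge\cdots$. Gram–Schmidt gives $[u_1,\dots,u_i]=Q\operatorname{diag}(d_1,\dots,d_i)U$, where $Q$ has orthonormal columns and $U$ is unit upper triangular. By the first claim, the entries of $U$ lie in $[-1,1]$. So $U^{-1}$ is bounded in terms of $i$. ∎

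Finally, we use the inequality of Brudnyi and Ganzburg (1973). If $p$ has degree at most $k$, $\Omega\subset\mathbb R^g$ is a convex body, and $E\subset\Omega$ has positive volume, then $\sup_\Omega|p|\le(4g\operatorname{vol}\Omega/\operatorname{vol}E)^k\sup_E|p|$. Consequently, if $k\ge1$ and the coefficient vector of $p$ has unit length,
$$\operatorname{vol}\{x\in[-1,1]^g:|p(x)|\le\varepsilon\}\le C\varepsilon^{1/k}.\tag{A.2}$$

## B. Proofs of Theorems 1 and 4

Set $s_j=r_1$ for $j\le n_0$ and $s_j=r_j$ for $j>n_0$, and let $e_k=s_1\cdots s_k$. The $s_j$ are nondecreasing, and $s_k=o(r_{k+1})$ because $q\ge2$. When $n_0=1$, $e_k=N^{-a_k}$.

Fix orthonormal coordinates $x=(t,z)\in\mathbb R\times\mathbb R^{q-1}$. For $n_0\le k\le n$, call a sequence $S$ of inputs $(t_j,z_j)$, $j=1,\dots,k$, an *$L$-arc* if:

- $s_j/L\le|t_j|\le Ls_j$ for all $j$, and $|t_i-t_j|\ge s_j/L$ for $i<j$;
- the polynomial map $\gamma$ of degree at most $k$ with $\gamma(0)=0$ and $\gamma(t_j)=z_j$ has all coefficients bounded by $L$.

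For such an arc with $k<n$, write $r=r_{k+1}$ and define the tube
$$T_S(b,B)=\{(t,z):\ br\le|t|\le Br,\ \ |z-\gamma(t)|\le Br^{k+1}\}.$$
Since $r^{1+(k+1)(q-1)}=1/N$, there is a constant $C_q$ with
$$\operatorname{vol}T_S(b,B)=C_q(B-b)B^{q-1}/N.\tag{B.1}$$

**Lemma B.1.** *Let $S$ be an $L$-arc with $k$ points, and let $N$ be large. In (b) and (c), assume $k<n$.*

*(a) $v(S)\asymp e_k^2+\eta$, with constants depending on $L$.*

*(b) If $0<b<B$ and the input $x$ lies in $T_S(b,B)$, then $(S,x)$ is an $L'$-arc, with $L'$ depending on $L,b,B$.*

*(c) For each $A$ there is a $B=B(L,A)$ such that every input $x\notin S$ with $v(S\cup\{x\})\le Ae_{k+1}^2$ lies in $T_S(0,B)$.*

*Proof.* Let $P(t)=\prod_{j\le k}(t-t_j)$. Then $|P(0)|\asymp e_k$ and $\|P\|\le C$.

(a) The lower bound follows from Lemma A.1(b) with $F=P$, together with Lemma A.1(c). For the upper bound, take the Lagrange weights $w_j=\prod_{i\ne j}t_i/(t_i-t_j)$. Each factor is at most $L^2$ in absolute value. Restricted to the curve $t\mapsto(t,\gamma(t))$, a monomial $x^\beta$ with $\beta\in\{0,\dots,n\}^q$ is a polynomial in $t$ with bounded degree and coefficients. The remainder formula for univariate interpolation gives $|\lambda_w(x^\beta)|\le C|P(0)|$. Now apply Lemma A.1(a).

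(b) Write $x=(t,z)$ and $y=z-\gamma(t)$. For large $N$, $|t_j|\le Ls_k\le br/2$. Thus $|t-t_j|\ge br/2$ and $|tP(t)|\ge(br/2)^{k+1}$. The new interpolating curve is
$$t'\mapsto\gamma(t')+\frac y{tP(t)}\,t'P(t').$$
Its coefficients are bounded, because $|y|\le Br^{k+1}$.

(c) Again write $x=(t,z)$ and $y=z-\gamma(t)$. Consider
$$F_1(t',z')=(t'-t)P(t'),\qquad F_2(t',z')=|y|P(t')-P(t)\big\langle y/|y|,\ z'-\gamma(t')\big\rangle,$$
omitting $F_2$ if $y=0$. Both polynomials vanish on $S\cup\{x\}$. Moreover,
$$|F_1(0)|\asymp|t|e_k,\quad\|F_1\|\le C,\qquad|F_2(0)|\asymp|y|e_k,\quad\|F_2\|\le C(|y|+|P(t)|).$$
Since $e_{k+1}=re_k$, Lemma A.1(b) and the hypothesis give
$$|t|\le Cr,\qquad|y|\le Cr\,(|y|+|P(t)|).$$
The first inequality implies $|P(t)|\le Cr^k$. Since $r\to0$, the second then implies $|y|\le Cr^{k+1}$. ∎

**Lemma B.2.** *Fix $L$ and $\delta>0$. Condition on $X_1,\dots,X_{n_0}$, and suppose they form an $L$-arc. For large $N$, with probability at least $1-\delta$, every sequence that starts from these points and obeys (2) satisfies $v(X^{(n)})\asymp e_n^2+\eta$. If $\eta\le e_n^2$, then $X^{(n)}$ is also an $L'$-arc. The constants and $L'$ may depend on $L$ and $\delta$, but not on the initial arc.*

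*Proof.* The greedy choices depend on the whole design. We handle this by controlling every path that the search could take.

We construct random families $\mathcal A_k$, $n_0\le k\le n$, of ordered $k$-tuples of design points, and constants $L_k,M_k$, with three properties:

- every member of $\mathcal A_k$ is an $L_k$-arc;
- membership of a tuple depends only on the points of that tuple;
- $\mathrm E|\mathcal A_k|\le M_k$.

The family $\mathcal A_{n_0}$ consists of the initial arc. Given $\mathcal A_k$, put $\delta'=\delta/(2nM_k)$ and choose constants $B,B',b$ in that order.

*Step 1: a good candidate exists.* Condition on a tuple $S\in\mathcal A_k$, and let $B\ge2$. For large $N$ the tube $T_S(1,B)$ lies in $\mathcal B$ and contains no point of $S$. By (B.1), its volume is at least $cB^q/N$.

To check the slab condition for an LHD, put $h=r^{k+1}$ and note that $Nh\to\infty$. The tube is covered by $O(r/h)$ balls of radius $O(h)$. A slab of width $1/N$ therefore meets it in volume $O(rh^{q-2}/N)=o(rh^{q-1})=o(1/N)$.

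By Lemma A.2(b), we can fix $B$ so large that the tube contains a design point $x^*$ with conditional probability at least $1-\delta'$. When it does, Lemma B.1(a,b) applies to $(S,x^*)$. Any point $x$ added to $S$ according to (2) then satisfies
$$v(S\cup\{x\})\le\kappa\,v(S\cup\{x^*\})\le A(e_{k+1}^2+\eta),\tag{B.2}$$
where $A$ depends on $\kappa,L_k,B$.

*Step 2: the chosen point lies in a tube.* Let $B'\ge2$ be a constant given by Lemma B.1(c) for $L_k$ and $2A$. If $\eta\le e_{k+1}^2$, then (B.2) implies $x\in T_S(0,B')$.

*Step 3: it is not too close to the origin.* The set $T_S(0,B')\setminus T_S(b,B')$ has volume $C_qbB'^{\,q-1}/N$. By Lemma A.2(a), we can fix $b\in(0,1)$ so small that this set contains no design point outside $S$, with conditional probability at least $1-\delta'$.

Let $\mathcal A_{k+1}$ consist of all $(S,x)$ with $S\in\mathcal A_k$ and $x\in(X\setminus S)\cap T_S(b,B')$. Lemma B.1(b) supplies $L_{k+1}$. By (B.1) and Lemma A.2(a), we may take $M_{k+1}=CB'^{\,q}M_k$.

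The expected number of $S\in\mathcal A_k$ for which Step 1 or Step 3 fails is at most $2\delta'M_k=\delta/n$. So with probability at least $1-\delta$, there is no failure for any $k$. On this event, $X^{(k)}\in\mathcal A_k$ implies (B.2) for the next point. If in addition $\eta\le e_{k+1}^2$, it implies $X^{(k+1)}\in\mathcal A_{k+1}$.

If $n=n_0$ or $\eta\le e_n^2$, it follows that $X^{(n)}\in\mathcal A_n$, and Lemma B.1(a) completes the proof. Otherwise, let $k\ge n_0$ be the first index with $\eta>e_{k+1}^2$. Then $X^{(k)}\in\mathcal A_k$, so (B.2) gives $v(X^{(n)})\le v(X^{(k+1)})\le2A\eta$. Lemma A.1(c) gives the matching lower bound, since $\eta>e_n^2$. ∎

**Proof of Theorem 1.** By Lemma A.2 with $k=0$, for large $L$ the nearest neighbor lies in the shell $\{r_1/L\le|x|\le Lr_1\}$ with probability at least $1-\delta$. The expected number of design points in this shell is at most $M=CL^q$.

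Each such point is an $L$-arc, with $\gamma=0$, if the $t$-axis is drawn through it. Apply Lemma B.2 to each of them, with $\delta/M$ in place of $\delta$. With probability at least $1-2\delta$, its conclusion holds for the nearest neighbor. This proves the rate.

If $\eta\le N^{-2a_n}$, then $X^{(n)}$ is an $L'$-arc with $\gamma(0)=\gamma(t_1)=0$. Hence $|z_k|\le C|t_k||t_k-t_1|\le Cr_k|t_k|$. Together with $|t_k|\asymp r_k$, this proves both geometric statements. ∎

**Proof of Theorem 4.** Theorem 1 covers $n_0=1$, so let $n_0\ge2$. Take the $t$-axis along $(1,\dots,1)$, and set
$$Q_j=\{(t,z):\ 2j\varepsilon r_1\le t\le(2j+1)\varepsilon r_1,\ |z|\le r_1^{n_0}\},\qquad j=1,\dots,n_0 .$$
Suppose $X_j\in Q_j$ for every $j$. These points form an $L$-arc with $L=L(\varepsilon)$, because the denominators in Lagrange's formula for $\gamma$ are at least $(\varepsilon r_1)^{n_0}$.

For large $N$ they lie in the ball of radius $(2n_0+2)\varepsilon r_1$. By Lemma A.2(a), fix $\varepsilon$ so small that this ball contains another design point with conditional probability at most $1/4$. Apply Lemma B.2 with $\delta=1/4$. With conditional probability at least $1/2$, these points are the $n_0$ nearest neighbors and $v(X^{(n)})\ge ce_n^2$.

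The joint density of $X_1,\dots,X_{n_0}$ is bounded below on $Q_1\times\dots\times Q_{n_0}$. For an LHD, this holds because points of different $Q_j$ differ by more than $1/N$ in every coordinate. The events just described are disjoint for different ordered tuples of indices. Since $Nr_1^q=1$, their union has probability at least
$$c\big(Nr_1^{1+n_0(q-1)}\big)^{n_0}=c\,r_1^{n_0(n_0-1)(q-1)}.$$
Also $e_n\ge r_1^{n_0-1}N^{-a_n}$. Therefore
$$\mathrm E\,v(X^{(n)})\ge c\,r_1^{(n_0-1)\{n_0(q-1)+2\}}N^{-2a_n}.$$
The theorem follows from $r_1=N^{-1/q}$ and $n_0(q-1)+2\le n_0q$. ∎

## C. Proofs of Theorem 2 and Corollary 1

**Proof of Theorem 2(a).** Let $m=m_n$. By Lemma A.2(b), for large $B$ the $n'$ nearest neighbors lie in the ball of radius $R=BN^{-1/q}$ with probability at least $1-\delta$.

For $y_1,\dots,y_n$ in the unit ball, let $A$ have columns $(y_j^\alpha)_{|\alpha|\le m-1}$, and let $A'$ have columns $(y_j^\alpha)_{1\le|\alpha|\le m}$. By the definition of $m$, $A$ has at most $n$ rows and $A'$ has at least $n$. Monomials are linearly independent, so both matrices have full rank for almost every $y$. Let $\sigma(y)$ be the smaller of their smallest singular values.

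Consider the $n$-tuples of design points in the ball of radius $R$, rescaled as $y_j=x_j/R$. By Lemma A.2(a), the expected number with $\sigma\le\varepsilon$ is at most $CB^{qn}\operatorname{vol}\{y:\sigma(y)\le\varepsilon\}$. This is below $\delta$ for small $\varepsilon$. So with probability at least $1-2\delta$, every set $S$ in the theorem has $\sigma>\varepsilon$.

For the upper bound, choose $w$ with $|w|\le1/\sigma$ and $Aw=(1,0,\dots,0)^T$, where the first row corresponds to $\alpha=0$. Then $\lambda_w$ annihilates all monomials of degree below $m$, and $|\lambda_w|_*\le\sqrt n\,R^m/\sigma$. By Lemma A.1(a),
$$v(S)\le C(R^{2m}+\eta)/\sigma^2.\tag{C.1}$$

For the lower bound, the full column rank of $A'$ gives a polynomial $p$ of degree at most $m$ with $p(0)=0$, $p(y_j)=1$ for all $j$, and $\|p\|\le C/\varepsilon$. Then $F(x)=1-p(x/R)$ vanishes on $S$, has $F(0)=1$, and satisfies $\|F\|\le CR^{-m}/\varepsilon$. Apply Lemma A.1(b,c). ∎

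**Proof of Theorem 2(b).** Let $R$ be the distance to the $(n+1)$th nearest neighbor, and let $\rho\le1$ be the radius of $\mathcal B$. A binomial tail bound gives $\mathrm P(R>u)\le C\exp(-cNu^q)$ for $u\le\rho$. Given $R\le\rho$, the $n$ nearest neighbors, randomly ordered and divided by $R$, are i.i.d. in the unit ball with bounded density.

Form $A$ as above with $\ell$ in place of $m$. It has $D=\binom{\ell-1+q}q$ rows. Let $\sigma$ now be its smallest singular value. Then (C.1) holds with $\ell$ in place of $m$. Since $v\le1$, it suffices to bound $\mathrm E(\sigma^{-2}\mid R)$ for $R\le\rho$. For $\ell=1$ we have $\sigma=\sqrt n$, so let $\ell\ge2$.

If $\sigma\le\varepsilon$, Lemma A.3 gives $d_D\le C\varepsilon$ for the columns of $A$. So there are $D-1$ columns whose span is within $C\varepsilon$ of each of the other $n-D+1$. Condition on a given choice of $D-1$ columns. A unit vector orthogonal to them defines a polynomial $p$ of degree at most $\ell-1$, and the other points must satisfy $|p(y_j)|\le C\varepsilon$. By (A.2) and a union bound over the choices,
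$$\mathrm P(\sigma\le\varepsilon\mid R)\le C\varepsilon^{(n-D+1)/(\ell-1)}.$$
The exponent exceeds 2 by hypothesis, which gives the required bound. ∎

**Proof of Corollary 1.** Let $\psi(u)=(1+u)\log(1+u)-u\log u$. This function is increasing and strictly concave, with $\psi(0)=0$ and $\psi(\mu)=\mu$. The sequence $f(j)=\log\binom{j+q}q$ is increasing and concave. It satisfies $f(j)\le q\psi(j/q)$, and $f(\lfloor uq\rfloor)/q\to\psi(u)$ as $q\to\infty$. With $m=m_n$, we have $f(m-1)\le\log n<f(m)$. For $n\ge2$, also $H_n/q<a_n\le H_n/(q-1)$.

Suppose $2\le n\le e^{(\mu-\varepsilon)q}$. The case $m=1$ is immediate, so let $m\ge2$. Choose $u\in(\mu-\varepsilon,\mu)$ and put $j^*=\lfloor uq\rfloor$. Since $\psi(u)>u$, for large $q$ we have $f(j^*)\ge j^*+1>\log n$, and therefore $m-1<j^*$. Also $f(1)\ge2$ for large $q$. By concavity, $f(m-1)\ge m$. Thus $H_n\ge\log n\ge m$, and $a_n>m/q$.

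Suppose $n\ge e^{(\mu+\varepsilon)q}$. Then $m/q>u:=\psi^{-1}(\mu+\varepsilon)>\mu$. Put $\zeta=\psi(u)/u<1$. Concavity gives $\log n<q\psi(m/q)\le\zeta m$. Since $m>\mu q$, we get $a_n\le(1+\zeta m)/(q-1)<m/q$ for large $q$. ∎

## D. Proof of Theorem 3

We construct a polynomial that equals one at the origin and vanishes on $S$, by removing groups of points in turn.

Let $\phi(x)$ be the vector of monomials of degrees $1,\dots,k$. Order a set $A=\{x_1,\dots,x_s\}$ by pivoting the vectors $\phi(x_j)$. Suppose $d_i>\varepsilon'$, where $\varepsilon'\le1$. By Lemma A.3 there is a polynomial $p$ with $p(0)=0$, $p(x_1)=\dots=p(x_i)=1$ and $\|p\|\le C/\varepsilon'$. The factor $1-p$ equals one at the origin, vanishes at these $i$ points, and has norm at most $C/\varepsilon'$. We say that it *removes $i$ points at cost* $1/\varepsilon'$.

Suppose all of $S$ can be removed in this way, with costs whose product is at most $CN^{\bar a}$. Lemma A.1(b), applied to the product of the factors, then gives $v(S)\ge cN^{-2\bar a}$. Below, $\varepsilon\in(0,1)$ is a constant that is chosen small in terms of $\delta$.

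**Bound (i).** Take $\phi(x)=x$ and $\tau(s)=H_s/q+2s/q^2$, with $\tau(0)=0$. Fix $s\le n$, put $\ell=\min(s,q)$, and let
$$\varepsilon_i=\varepsilon N^{-\{\tau(s)-\tau(s-i)\}},\qquad i=1,\dots,\ell .$$
Call an $s$-point subset of $X$ *bad* if $d_i\le\varepsilon_i$ for all $i\le\ell$.

If no subset of size at most $n$ is bad, then from every $s$-point subset we can remove some number $i\ge1$ of points at cost $\varepsilon^{-1}N^{\tau(s)-\tau(s-i)}$. The costs telescope to at most $\varepsilon^{-n}N^{\tau(n)}$, which proves (i). It remains to show that bad subsets are unlikely.

Almost surely, any $\ell$ design points are linearly independent. Consider a bad set in its pivot order. By Lemma A.3, the coordinate of $x_j$ along the $i$th Gram–Schmidt vector is at most $\varepsilon_i$ in absolute value, for $i<j$ and $i\le q$. If $j\le q$, the component of $x_j$ in the remaining $q-j+1$ dimensions has length at most $\varepsilon_j$.

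Apply Lemma A.2(a) to $x_1,\dots,x_s$ in turn. Each $\varepsilon_i$ appears with total power $(s-i)+(q-i+1)$. The expected number of bad sets of size $s$ is therefore at most
$$CN^s\prod_{i=1}^\ell\varepsilon_i^{\,s+q+1-2i}=C\varepsilon^{sq}N^{s-\Sigma},\qquad\Sigma=\sum_{i=1}^\ell(s+q+1-2i)\{\tau(s)-\tau(s-i)\}.$$
We have $\sum_{i=a+1}^\ell(s+q+1-2i)=(s-a)(q-a)$ and $\tau(k)-\tau(k-1)=1/(kq)+2/q^2$. Exchanging the order of summation gives
$$\Sigma=\frac1q\sum_{a=0}^{\ell-1}(q-a)+\frac2{q^2}\sum_{a=0}^{\ell-1}(s-a)(q-a).$$
If $s\le q$, then
$$\Sigma=s-\frac{s(s-1)}{2q}+\frac{s(s+1)}{q^2}\Big(q-\frac{s-1}3\Big)\ge s-\frac{s(s-1)}{2q}+\frac{2s(s+1)}{3q}\ge s .$$
If $s>q$, then
$$\Sigma=\frac{q+1}2+\frac{q+1}q\Big(s-\frac{q-1}3\Big)\ge s .$$
Summing over $s\le n$, a bad subset exists with probability at most $C\varepsilon$.

**Bounds (ii) and (iii).** Fix $s\le n$ and integers $1\le g\le q$ and $k\ge1$ with $\binom{g+k}k>s$. Put
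$$I=\lfloor q/g\rfloor,\qquad i=\lceil s/2\rceil,\qquad\varepsilon'=\varepsilon N^{-2k/I}.$$
Take $I$ disjoint blocks of $g$ coordinates, and condition on $i-1$ design points. Each block has at least $s$ monomials of degrees $1,\dots,k$. So each block carries a polynomial in its own variables that has a unit coefficient vector, has no constant term, and vanishes at the $i-1$ points.

If $\phi(x)$ is within $\varepsilon'$ of the span of the vectors $\phi$ at those points, then all $I$ polynomials are at most $\varepsilon'$ in absolute value at $x$. By (A.2), the set of such inputs $x$ has volume at most $C\varepsilon'^{\,I/k}=C\varepsilon^{I/k}N^{-2}$.

In an $s$-point set with $d_i\le\varepsilon'$, the last $s-i+1>s/2$ points all lie in the set determined in this way by the first $i-1$. By Lemma A.2(a), such an $s$-point set exists with probability at most
$$CN^s\big(\varepsilon^{I/k}N^{-2}\big)^{s-i+1}\le C\varepsilon^{I/k}.$$
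Outside this event, every $s$-point subset can be reduced to $\lfloor s/2\rfloor$ points at cost $\varepsilon^{-1}N^{2k/I}$. We apply this for $s=n,\lfloor n/2\rfloor,\lfloor n/4\rfloor,\dots,1$.

For (ii), take $g=k=g_s$. This is allowed because $\binom{2g}g\ge2^g>s$. Then $2k/I\le4g_s^2/q$, and each halving lowers $g_s$ by one. The exponents sum to at most $4g_n^3/q$.

For (iii), take $g=q$ and $k=m_s$. Since $m_s^q/q!\le\binom{m_s-1+q}q\le s$, we have $m_s\le(q!\,s)^{1/q}$. The exponents sum to at most
$$\frac{2(q!\,n)^{1/q}}{1-2^{-1/q}}\le4q\,(q!\,n)^{1/q}.$$
This completes the proof. ∎
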